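\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\smallskip\noindent{\it Proof.}\hskip\labelsep}
  {\hfill$\Box$\par\medskip}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\K{{\cal K}}
\def\V{{\cal V}}
\def\U{{\cal U}}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\ve{\varepsilon}

\begin{document}
\title{The space of doubly periodic minimal tori with parallel ends
is the complement of two parabolas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\sc Abstract.} {\footnotesize Rodr\'\i guez proved that the space $\K$ of
standard doubly periodic minimal tori with parallel ends is diffeomorphic to
$\R\times(\R^2-\{(\pm1,0)\})$. We give an elementary proof with an explicit
diffeomorphism. The Weierstrass data of each example satisfy $(dg/dh)^2=P(g)$ for a
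quartic $P$, and the coefficients of $P$ identify $\K$ with $\R^3$ minus two
parabolas. The parabolas represent the singly and the doubly periodic Scherk
surfaces. The symmetries, conjugates and limits of the examples are also read from
$P$, and their embeddedness follows from the fact that a certain elliptic function
has order two.}

\section{Introduction}

The study of properly embedded minimal surfaces in $\R^3$ with two independent
periods began in 1835 with the examples of Scherk~\cite{Sch}. These have genus zero
in the quotient, and by a theorem of Lazard-Holly and Meeks~\cite{LM} there are no
others of that genus. In genus one, Karcher~\cite{Ka1,Ka2} and Meeks and
Rosenberg~\cite{MR} found examples with four parallel {\it Scherk-type} ends, that
is, ends asymptotic to flat half-cylinders. All of them lie in the $3$-parameter
family of {\it standard} (or {\it KMR}) {\it examples} described in~\cite{PRT,Ro},
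whose definition is recalled in Subsection~\ref{sub:examples}.

As in \cite[Section~3]{Ro}, we place each standard example so that its ends are
horizontal and their period vector is parallel to the $x_2$-axis. We let $\K$ be the
space of the surfaces so placed, modulo translations and homotheties. We fix the
scale by taking the period at the ends to be $\pm(0,\pi,0)$, and we give $\K$ the
topology of convergence on compact sets, up to translations. Our purpose is to give
short proofs of Theorems~\ref{thm:K} and~\ref{thm:top} below, which are the two
results of Rodr\'\i guez~\cite{Ro}.

\begin{theorem}\label{thm:K}
The standard examples are properly embedded doubly periodic minimal surfaces. The
quotient of each one by its full lattice of orientation preserving translations has
genus one and four parallel Scherk-type ends. The space $\K$ is in a natural way a
real analytic $3$-manifold, and:
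\begin{enumerate}
\item The isometry group\footnote{We mean the isometries induced by those of $\R^3$.
The distinction matters: the example $M_{0,0}$ below has an extra intrinsic isometry
$(g,w)\mapsto(ig,w)$, of order four.} of each quotient is $(\Z/2\Z)^2$, $(\Z/2\Z)^3$
or $(\Z/2\Z)^4$. It contains a fixed point free, orientation reversing involution,
whose quotient is a Klein bottle with two parallel ends.
\item The conjugate of a standard example is a standard example.
\item The nonflat limits of standard examples are exactly the catenoid, the helicoid,
all singly and doubly periodic Scherk surfaces, all Riemann minimal examples, and the
standard examples themselves.
\end{enumerate}
\end{theorem}

The family owes its importance to the classification by P\'erez, Rodr\'\i guez and
Traizet.

\begin{theorem}[{\cite[Theorem~1]{PRT}}]\label{thm:PRT}
Up to a similarity, every properly embedded doubly periodic minimal surface in $\R^3$
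with genus one and parallel ends in the quotient is a standard example.
\end{theorem}

As in~\cite{Ro}, this theorem allows one to regard $\K$ as the space of all such
surfaces. None of our proofs uses it.

\begin{theorem}\label{thm:top}
$\K$ is real analytically diffeomorphic to $\R\times(\R^2-\{(\pm1,0)\})$.
\end{theorem}

In~\cite{Ro}, embeddedness comes from Jenkins--Serrin graphs and a deformation
argument. The manifold structure comes from the work of Montiel and Ros~\cite{MoRo}
and of Hauswirth and Traizet~\cite{HT} on Jacobi functions. Theorem~\ref{thm:top} is
then obtained from a map built out of periods and fluxes. This map is extended to
surfaces with nodes by results of~\cite{PRT}, and is shown to be proper, to be a
local diffeomorphism, and to have a fiber with one point.

We classify the surfaces by a local invariant instead, so that none of those steps is
needed. Theorem~\ref{thm:top} follows from three elementary facts.
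\begin{enumerate}
\item The surfaces in $\K$ are those whose Weierstrass data satisfy
\[
(dg/dh)^2=g^4+2b\,g^3+c\,g^2-2\overline b\,g+1,\qquad (b,c)\in\C\times\R,
\]
where the polynomial has simple roots. Any small piece of the surface determines
$(b,c)$.
\item The polynomial has a multiple root exactly when $(b,c)$ lies on one of two
parabolas.
\item There is a family of parallel planes, each of which cuts each parabola once.
\end{enumerate}

The Weierstrass data of the examples, and the involution $F$ used below, are taken
from~\cite{Ka1,PRT,Ro}. The idea of closing periods by means of antipodal branch
values also underlies Meeks' family of triply periodic surfaces~\cite{Me}. Using the
height as a conformal coordinate is standard for the Riemann examples,
see~\cite{MPR,MP}. Formula~(\ref{eq:W}) is an instance of Lie's description of minimal
surfaces as translation surfaces (see~\cite{Ni}), and its use to prove injectivity is
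in the spirit of Abel's theorem. We have not found the coordinates $(b,c)$ on $\K$,
or this proof of embeddedness, in the literature.

Section~\ref{sec:standard} constructs the examples and establishes their geometric
properties. In Section~\ref{sec:class} we show that $(b,c)$ is a global chart, which
completes Theorem~\ref{thm:K}. Section~\ref{sec:top} contains the proof of
Theorem~\ref{thm:top}.

\section{Standard examples (proof of Theorem~\ref{thm:K})}\label{sec:standard}

Identify $\R^3$ with $\C\times\R$, and put $\xi=x_1+ix_2$. On an oriented minimal
surface let $\phi_j=2\partial x_j$. The height differential is $dh=\phi_3$, the
stereographically projected Gauss map is $g=\phi_3/(\phi_1-i\phi_2)$, and
\begin{equation}\label{eq:Weier}
d\xi=\tfrac12\left(\overline{g^{-1}dh}-g\,dh\right),\qquad dx_3=\Re dh .
\end{equation}
Let $\V$ be the real vector space of polynomials
\[
P(\zeta)=a\zeta^4+2b\zeta^3+c\zeta^2-2\overline b\zeta+\overline a,
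\qquad a,b\in\C,\quad c\in\R .
\]
These are the polynomials of degree at most four such that
\begin{equation}\label{eq:sym}
\overline\zeta^{\,4}P(-1/\overline\zeta)=\overline{P(\zeta)} .
\end{equation}
In particular, their roots come in antipodal pairs. We say that a connected nonflat
minimal surface {\it has quartic} $P\in\V$ if $(dg/dh)^2=P(g)$ on it.

\begin{lemma}\label{lem:quartic}
\begin{enumerate}
\item[(i)] The quartic of a surface is nonzero and is determined by any open piece of
the surface. It is unchanged by translations and by reversing the orientation.
\item[(ii)] If pieces of surfaces with quartics $P_n$ converge smoothly to an open
piece of a connected nonflat minimal surface $N$, then $P_n$ converges in $\V$, and
the limit is the quartic of $N$.
\item[(iii)] A homothety of ratio $\delta$ changes $P$ into $P/\delta^2$, and
conjugation changes $P$ into $-P$. The rotation by $\varphi$ about the $x_3$-axis
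changes $(a,b,c)$ into $(e^{-2i\varphi}a,e^{-i\varphi}b,c)$. Changing the sign of
$x_1$, $x_2$ or $x_3$ fixes $c$ and changes $(a,b)$ into
$(\overline a,-\overline b)$, $(\overline a,\overline b)$ or $(a,-b)$, respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $g$ is not constant, it is a conformal coordinate on some disk in any given
open piece, and $P$ is the function $(dg/dh)^2$ written in this coordinate. Reversing
the orientation replaces $(g,dh)$ by $(-1/\overline g,\overline{dh})$, which preserves
the equation by~(\ref{eq:sym}). This proves~(i).

In (ii), take such a disk in $N$. The $P_n$ then converge uniformly on a disk of the
$g$-plane, hence coefficientwise. The limit equation holds on a piece of $N$, and so
on all of $N$ by analyticity.

For (iii), substitute the new Weierstrass data. In the order of the statement, they
are $(g,\delta\,dh)$, $(g,i\,dh)$, $(e^{i\varphi}g,dh)$, $(1/g,dh)$, $(-1/g,dh)$ and
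$(-g,-dh)$.
\end{proof}

\subsection{The examples $M_{b,c}$}\label{sub:examples}

For $\sigma=\lambda^2+\lambda^{-2}>2$, the polynomial
$Q_\sigma(\zeta)=\zeta^4+\sigma\zeta^2+1$ has roots $\pm i\lambda,\pm i/\lambda$. By
definition \cite[Section~2]{Ro}, a {\it standard example} with horizontal ends has
Weierstrass data
\[
g=\phi(\zeta),\qquad dh=\mu\,\frac{d\zeta}{\sqrt{Q_\sigma(\zeta)}}
\]
on the double cover of the sphere branched at those roots. Here $\mu>0$, and $\phi$
is a rotation of the sphere which takes no root to $0$ or $\infty$.

\begin{lemma}\label{lem:data}
The data of the standard examples are exactly the pairs $(g,\ dh=dg/w)$ on the tori
$\Sigma=\{w^2=P(g)\}$, where $P\in\V$ has $a\neq0$ and simple roots.
\end{lemma}
\begin{proof}
Equation~(\ref{eq:sym}) says that the antipodal map pulls back the quadratic
differential $d\zeta^2/P(\zeta)$ to its complex conjugate. Rotations commute with the
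antipodal map, and $Q_\sigma\in\V$. Hence a standard example has $dh^2=dg^2/P(g)$
with $P\in\V$, and the roots of $P$ are the four distinct, finite branch values
of~$g$.

Conversely, let $P$ be as in the statement. Its roots form two antipodal pairs, so
they are the images of the roots of some $Q_\sigma$ under a rotation $g=\phi(\zeta)$.
Then $dg^2/P(g)=\kappa\,d\zeta^2/Q_\sigma(\zeta)$ for a constant $\kappa\neq0$, which
is real by~(\ref{eq:sym}). The further rotation $\zeta=(\zeta_1+i)/(i\zeta_1+1)$ gives
\[
\frac{d\zeta^2}{Q_\sigma(\zeta)}=-\frac4{\sigma-2}\,
\frac{d\zeta_1^2}{Q_{\sigma_1}(\zeta_1)},\qquad
\sigma_1=\frac{2\sigma+12}{\sigma-2}>2 ,
\]
so we may assume that $\kappa=\mu^2>0$. The sign of $dh$ is irrelevant, since the deck
transformation of $\Sigma$ changes it.
\end{proof}

The residues of $g\,dh$ at the poles of $g$ are $\pm a^{-1/2}$. By~(\ref{eq:Weier}),
the period at these ends is $(\pm\pi i\,a^{-1/2},0)\in\C\times\R$. Thus our
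normalization means $a=1$, and by Lemma~\ref{lem:quartic}(iii) it can always be
achieved by a rotation and a homothety. Let $P_{b,c}\in\V$ be the polynomial with
$a=1$, and let
\[
\U=\{(b,c)\in\C\times\R\ |\ P_{b,c}\mbox{ has simple roots}\}.
\]

\begin{lemma}\label{lem:parabolas}
The complement of $\U$ is the union of the two parabolas
\[
\Pi_-=\{b\in\R,\ c=b^2-2\},\qquad \Pi_+=\{b\in i\R,\ c=b^2+2\}.
\]
On $\Pi_\pm$ we have $P_{b,c}=(\zeta^2+b\zeta\pm1)^2$.
\end{lemma}
\begin{proof}
The antipode of a multiple root is a second multiple root. So $P_{b,c}$ has a multiple
root if and only if it is the square of a monic quadratic, which must be
$\zeta^2+b\zeta+\ve$ with $\ve=\pm1$. Comparing the remaining two coefficients gives
$c=b^2+2\ve$ and $\ve b=-\overline b$.
\end{proof}

\subsection{Periods and embeddedness}

\begin{proposition}\label{prop:emb}
For $(b,c)\in\U$, the data $(g,dg/w)$ on $\Sigma=\{w^2=P_{b,c}(g)\}$ define a
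connected, properly embedded minimal surface $M_{b,c}\subset\R^3$. Its orientation
preserving translations form a lattice $\Gamma$ generated by $T=(0,\pi,0)$ and a
nonhorizontal vector $2V$. The quotient $M_{b,c}/\Gamma$ is $\Sigma$ minus the four
zeros and poles of $g$, and these are horizontal Scherk-type ends. The translation by
$V$ preserves $M_{b,c}$ and induces a fixed point free antiholomorphic involution
of~$\Sigma$.
\end{proposition}
\begin{proof}
{\it Step 1: the torus.} The integral $z=\int dh$, taken from a branch point of $g$,
identifies $\Sigma$ with $\C/L$ for a lattice $L$. The deck transformation becomes
$z\mapsto-z$. So $g$ is an even elliptic function of order two, branched at
$\frac12L$.

By~(\ref{eq:sym}), $F(g,w)=(-1/\overline g,\ \overline w/\overline g^{\,2})$ is an
antiholomorphic involution of $\Sigma$ with $F^*dh=\overline{dh}$. Hence
$\overline L=L$ and $F(z)=\overline z+\omega$, where $\omega+\overline\omega\in L$ and
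\begin{equation}\label{eq:F}
g(\overline z+\omega)=-1/\overline{g(z)} .
\end{equation}
Since the antipodal map has no fixed points, neither has $F$. This means that
$\Re\omega\notin\Re L$. Write $L\cap\R=2t\Z$ with $t>0$. Then
$2t\Z\subset\Re L\subset t\Z$ and $\Re\omega\in t\Z$. It follows that $\Re L=2t\Z$ and
that $\Re\omega$ is an odd multiple of $t$. After changing $\omega$ by an element of
$L$, we have
\[
L=2t\Z+2is\Z\quad\mbox{for some }s>0,\qquad\Re\omega=t .
\]

{\it Step 2: integration.} As $g'^2=g^4+\dots$, the two simple poles of $g$ have
residues $1$ and $-1$. Therefore $H(z)=\exp\int_0^zg\,dz$ is meromorphic on $\C$. It
has one simple zero and one simple pole modulo $L$, located at the poles of $g$. Also
$H(z+\ell)=\chi(\ell)H(z)$ for $\ell\in L$, where $\chi:L\to\C^*$ is a homomorphism.
By (\ref{eq:Weier}) and~(\ref{eq:F}),
$-2\,d\xi=g(z)\,dz+g(\overline z+\omega)\,d\overline z$. Up to a translation, the
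Weierstrass immersion is thus given by
\begin{equation}\label{eq:W}
e^{-2\xi}=W(z):=H(z)\,H(\overline z+\omega),\qquad x_3=\Re z ,
\end{equation}
and we have
\begin{equation}\label{eq:Wper}
W(z+2is)=W(z),\qquad W(\overline z+\omega)=\chi(2t)\,W(z).
\end{equation}
The first factor of $W$ is $0$ or $\infty$ only at the poles of $g$, and the second
only at the zeros of $g$. So $W$ is a smooth map from the cylinder $Z=\C/2is\Z$ to
$\overline\C$. It takes the values $0,\infty$ exactly on the set $E$ of zeros and
poles of $g$, and it is a local diffeomorphism at those points.

{\it Step 3: the map $Y=(W,\Re z):Z\to\overline\C\times\R$ is injective.} Fix a height
$\tau$. On the line $\Re z=\tau$ we have $\overline z=2\tau-z$, so there $W$ agrees
with
\[
f(z)=H(z)\,H(2\tau+\omega-z).
\]
The function $f$ is elliptic for $L$ and has at most two poles. It is not constant,
because $f'/f=g+1/\overline g\neq0$ on the line, away from $E$. Hence $f$ has order
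two. It is invariant under the involution $\iota(z)=2\tau+\omega-z$ of $\Sigma$, so
its fibers are the orbits of $\iota$. But $\iota$ takes the circle
$\{\Re z\equiv\tau\bmod 2t\}$ to the disjoint circle
$\{\Re z\equiv\tau+t\bmod 2t\}$. Thus $f$ is injective on the first circle, as
required.

{\it Step 4: conclusion.} The map $p(\xi,x_3)=(e^{-2\xi},x_3)$ is a covering
$\R^3\to\C^*\times\R$, with deck group generated by $T$. Since $\Re z$ is proper on
$Z$, the map $Y$ restricts to a proper injection of $Z-E$ into $\C^*\times\R$. This
restriction is locally the composition of $p$ with the Weierstrass map, which is an
immersion because its metric is $\frac14(|g|+|g|^{-1})^2|dz|^2$. Therefore
\[
M_{b,c}=p^{-1}\big(Y(Z-E)\big)
\]
is a properly embedded minimal surface. It is connected, since a loop around a point
of $E$ has period $\pm T$. Near such a point, $x_3$ is a smooth function of $W$ or of
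$1/W$, so the end is asymptotic to a horizontal flat half-cylinder.

By~(\ref{eq:Wper}), the translation by $V=(-\frac12\log\chi(2t),\,t)$ preserves
$M_{b,c}$ and induces $z\mapsto\overline z+\omega$ on $Z$. So $2V$ induces
$z\mapsto z+2t$, and the quotient of $M_{b,c}$ by $\Gamma=\langle T,2V\rangle$ is
$\Sigma$ minus four points. Finally, an orientation preserving translation of
$M_{b,c}$ preserves $dh$ and $g$. It therefore induces a map $z\mapsto z+k$ with
$g(z+k)=g(z)$. If $k$ were not in $L$, then $g$ would have order one for a larger
lattice, which is impossible. Hence the translation belongs to $\Gamma$.
\end{proof}

\begin{remark}\label{rem:rigid}
{\rm A connected, properly embedded minimal surface with quartic $P_{b,c}$,
$(b,c)\in\U$, is a translate of $M_{b,c}$. Indeed, a small piece of it has data
$(g,dg/w)$ for one of the two branches $w$ of $\sqrt{P_{b,c}(g)}$, and both branches
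occur on $\Sigma$. After a translation the two surfaces share an open piece, so they
coincide by analyticity.}
\end{remark}

\subsection{Isometries and conjugation}\label{sub:iso}

Let ${\rm Iso}(M)$ be the group of isometries of $\R^3$ which preserve $M=M_{b,c}$,
taken modulo $\Gamma$. The linear part of such an isometry preserves the vertical
line, because the Gauss map omits exactly the two vertical directions. It also
preserves $\pm T$, the generators of the horizontal part of $\Gamma$. So it is a
matrix ${\rm diag}(\ve_1,\ve_2,\ve_3)$ with $\ve_j=\pm1$. By
Lemma~\ref{lem:quartic} and Remark~\ref{rem:rigid}, such a matrix occurs if and only
if
\[
\ve_1\ve_3\Re b=\Re b\qquad\mbox{and}\qquad\ve_2\ve_3\Im b=\Im b .
\]
The translations of $M$ form the group $\Gamma\cup(\Gamma+V)$. Hence ${\rm Iso}(M)$
has order $4$, $8$ or $16$, according to whether none, one or both of $\Re b,\Im b$
vanish.

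The group ${\rm Iso}(M)$ acts faithfully on $M/\Gamma$. Each element is conformal or
anticonformal, takes $dx_3$ to $\pm dx_3$, and permutes the flat points $\frac12L/L$.
It therefore has the form $z\mapsto\pm z+k$ or $z\mapsto\pm\overline z+k$ with
$k\in\frac12L$. Since $L$ is rectangular, the square of each of these maps is the
identity of $\Sigma$. So ${\rm Iso}(M)$ is a power of $\Z/2\Z$. The element induced by
$V$ is $F$, which exchanges the zeros and the poles of $g$. The quotient of $M/\Gamma$
by $F$ is thus a Klein bottle with two horizontal ends. This proves item~1 of
Theorem~\ref{thm:K}.

By Lemma~\ref{lem:quartic}(iii), the conjugate of $M_{b,c}$, rotated by $\pi/2$ about
the $x_3$-axis, has quartic $P_{ib,-c}(\zeta)=P_{b,c}(-i\zeta)$. This polynomial has
simple roots, and the rotated conjugate has the Weierstrass data of $M_{ib,-c}$. This
proves item~2.

\subsection{Limits}

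A complete, connected, nonflat minimal surface $N$ is a {\it limit} of standard
examples if, after applying similarities to a sequence of them, suitable
parametrizations converge smoothly to $N$ on compact subsets of its universal cover.
Passing to a subsequence and moving $N$ by an isometry, we may assume that the ends of
the approximating surfaces are horizontal. By Lemma~\ref{lem:quartic}(ii), $N$ then
has a quartic $P\in\V-\{0\}$. Its data are $(g,\pm dg/\sqrt{P(g)})$, and they determine
$N$ up to congruence. After a rotation and a homothety we have $a=1$ or $a=0$, and
Lemma~\ref{lem:parabolas} leaves the following cases. In each we recognize the
classical Weierstrass data (see \cite{Ka2,MPR}).
\begin{itemize}
\item $a=1$ and $(b,c)\in\U$. This is $M_{b,c}$.
\item $a=1$ and $(b,c)\in\Pi_-$. Writing $b=2\cot\rho$ with $\rho\in(0,\pi)$, we get
\[
dh=\frac{dg}{(g-\tan\frac\rho2)(g+\cot\frac\rho2)} .
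\]
This is the singly periodic Scherk surface of angle $\rho$, placed with two horizontal
ends. Every angle occurs.
\item $a=1$ and $(b,c)\in\Pi_+$. The map $(b,c)\mapsto(ib,-c)$ exchanges the two
parabolas. So these are the conjugates of the previous surfaces, that is, all the
doubly periodic Scherk surfaces.
\item $a=0$ and $b\neq0$. We can arrange that $2b=1$, and then
$P=\zeta(\zeta-\lambda)(\zeta+1/\lambda)$ with $\lambda>0$ arbitrary. These are the
Riemann minimal examples.
\item $a=b=0$. Then $dh=dg/(\sqrt c\,g)$. This is the catenoid if $c>0$, and the
helicoid if $c<0$.
\end{itemize}

Conversely, let $P$ be any polynomial in this list. Write the data of the
corresponding surface as $(g,dz)$, where $g(z)$ is a nonconstant meromorphic solution
of $g'^2=P(g)$ on $\C$. (It is an elliptic function or a M\"obius transform of an
exponential.) We may assume that $g(0)\in\C^*$ and $g'(0)\neq0$. Choose $P_n\to P$ in
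$\V$, each with four simple roots. Let $g_n$ solve $g_n''=\frac12P_n'(g_n)$, with
$g_n(0)=g(0)$ and $g_n'(0)=\sqrt{P_n(g(0))}\to g'(0)$. Then $g_n'^2=P_n(g_n)$, so
$(g_n,dz)$ are the data of a standard example by Lemma~\ref{lem:data}. Solutions of an
ODE depend continuously on parameters, so $g_n\to g$ locally uniformly away from the
poles of $g$. By~(\ref{eq:Weier}), the immersions converge on compact subsets of the
universal cover of $\C-g^{-1}(\{0,\infty\})$. This proves item~3 of
Theorem~\ref{thm:K}.

\section{The classifying map}\label{sec:class}

Let $C:\K\to\U$ assign to each surface the coefficients $(b,c)$ of its quartic. By
Lemmas~\ref{lem:quartic} and~\ref{lem:data}, this map is well defined.

\begin{proposition}\label{prop:homeo}
The classifying map $C$ is a homeomorphism, with inverse $(b,c)\mapsto M_{b,c}$.
\end{proposition}
\begin{proof}
$C$ is onto by Lemma~\ref{lem:data} and Proposition~\ref{prop:emb}, injective by
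Remark~\ref{rem:rigid}, and continuous by Lemma~\ref{lem:quartic}(ii).

Near any point of $\U$, the roots of $P_{b,c}$ depend analytically on $(b,c)$, since
they are simple. So do $t$, $s$, $\omega$ and $H$. If we identify the cylinders $Z$
with each other by rescaling $\Im z$, the embeddings $Y$ depend smoothly on $(b,c)$.
Their last coordinate is $\Re z$, so the preimage of a given compact horizontal slab is
a fixed compact annulus. Hence $M_{b,c}=p^{-1}(Y(Z-E))$ varies continuously, in the
sense of smooth convergence on compact subsets of $\R^3$.
\end{proof}

Since $\U$ is open in $\R^3$, the single chart $C$ makes $\K$ a real analytic
$3$-manifold. The proof of Theorem~\ref{thm:K} is now complete.

\begin{remark}
{\rm This analytic structure is the one which $\K$ inherits from the complex manifold
of marked degree two maps on tori used in~\cite{PRT,Ro}. A double cover of the sphere
is determined by its branch values, and their four elementary symmetric functions are
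local coordinates on that manifold. In these coordinates, $\K$ is an open part of the
real affine subspace $\{(-2b,\,c,\,2\overline b,\,1)\}$ of $\C^4$.}
\end{remark}

\section{The topology of $\K$ (proof of Theorem~\ref{thm:top})}\label{sec:top}

By Proposition~\ref{prop:homeo} and Lemma~\ref{lem:parabolas}, $\K$ is identified with
$(\C\times\R)-(\Pi_-\cup\Pi_+)$. Write $b=u+iv$, so that
\[
\Pi_-=\{v=0,\ c=u^2-2\},\qquad\Pi_+=\{u=0,\ c=2-v^2\}.
\]
Take the linear coordinates $r=u+v\in\R$ and $\eta=u-v+ic\in\C$. In them, $\Pi_-$ is
the graph $\eta=m(r)$ and $\Pi_+$ is the graph $\eta=-m(r)$, where
\[
m(r)=r+i(r^2-2).
\]
The function $m$ never vanishes. Hence $(r,\eta)\mapsto(r,\eta/m(r))$ is a real
analytic diffeomorphism of $\R\times\C$ which takes the two parabolas onto the lines
$\R\times\{\pm1\}$. Therefore
\[
M_{u+iv,\,c}\ \longmapsto\
\left(u+v,\ \frac{u-v+ic}{u+v+i\big((u+v)^2-2\big)}\right)
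\]
is a real analytic diffeomorphism from $\K$ onto $\R\times(\C-\{\pm1\})$, and
Theorem~\ref{thm:top} is proved.

\begin{remark}
{\rm Adding the singly periodic Scherk surfaces to $\K$ fills in $\Pi_-$ and yields
$\R\times\C^*$. This agrees with the target $\R^+\times\mathbb{S}^1\times\R$ of the
period and flux map in~\cite{Ro}.}
\end{remark}

The normalization in the definition of $\K$ is part of Theorem~\ref{thm:top}, since
distinct points of $\K$ can be congruent. For instance, the rotation by $\pi$ about the
$x_3$-axis takes $M_{b,c}$ to $M_{-b,c}$. The argument of Subsection~\ref{sub:iso}
shows that two examples are similar exactly when their parameters differ by changes of
sign of $\Re b$ and $\Im b$. So the orbifold of similarity classes, mentioned at the
end of~\cite{Ro}, is the part of $\U$ where $\Re b\geq0$ and $\Im b\geq0$.

\end{document}
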